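\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\pr}{\mathrm{pr}}

\title{Homology associativity in finite H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that for every odd prime $p$, there is a simply-connected finite H-space with torsion-free homology on which no multiplication induces an associative product in rational homology or in mod $p$ homology. So the associativity of the Pontryagin ring, a frequent hypothesis in the theory of finite H-spaces, cannot always be achieved by changing the multiplication. We also construct arbitrarily highly connected $p$-local examples of rank $3p-1$, and show that they are not retracts of any homotopy associative $p$-local finite H-space.
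\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

Finite H-spaces go back to the work of Hopf \cite{H} on the topology of compact Lie groups. An H-space is a pointed space admitting a multiplication with a homotopy unit, and it is called finite if it has the homotopy type of a connected finite complex. A multiplication turns homology with field coefficients into an algebra, the Pontryagin ring, which need not be associative. Hopf proved that the rational cohomology of a finite H-space is an exterior algebra on generators of odd degrees, whose number is called the rank. By the theorem of Samelson and Leray (see \cite{MM}), the generators can be chosen primitive exactly when the rational Pontryagin ring is associative.

Many theorems on finite H-spaces assume that a Pontryagin ring is associative. The assumption is made over $\Q$ in Bousfield's description of their $K$-theory and $v_1$-periodic homotopy groups \cite{B}. It is made over $\F_3$ in the work of Hemmi and Lin \cite{HL} on their cohomology rings, and over $\F_2$ in the work of Jeanneret, Lin and Williams on their connectivity (see \cite{Je,LW}). A space usually carries many multiplications, and to apply such a theorem one only needs a single good one. This raises the following problem.

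\medskip
\noindent\textit{Does every finite H-space admit a multiplication whose Pontryagin ring is associative?}
\medskip

The familiar examples point to a positive answer. The sphere $S^7$ has no homotopy associative multiplication \cite{Ja}, but homology does not detect this. The torsion-free $p$-local H-spaces of rank less than $p-2$ constructed in \cite{CN,CHZ} are even homotopy associative \cite{T}. At an odd prime, homotopy commutativity can always be achieved by changing the multiplication, as shown by Iriye and Kono \cite{IK}. As far as we know, no counterexample has been found over any coefficient field. Our first theorem gives a negative answer in every characteristic other than two.

\begin{theorem}
  \label{main}
  Let $p$ be an odd prime. For every sufficiently large $l$, there is a simply-connected finite H-space $W$ with torsion-free homology and $W[1/p]\simeq SU(l)[1/p]$ such that for every multiplication on $W$, neither $H_*(W;\Q)$ nor $H_*(W;\F_p)$ is associative.
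\end{theorem}

We make three comments. First, the rational cohomology of $W$ is not primitively generated for any multiplication, although $W$ has the rational homotopy type of a Lie group. Second, by the Chern character, the same holds for the $p$-adic $K$-theory of $W$. So the description in \cite{B} of the $K$-theory of a finite H-space as an exterior algebra on primitives fails for every multiplication on $W$. Third, we do not settle the problem for mod $2$ homology. Our obstruction is carried by a product of $p$ classes of odd degree, which has odd degree only for odd $p$, and our construction needs odd spheres to be H-spaces.

Theorem \ref{main} is deduced from a local statement that also covers retracts.

\begin{theorem}
  \label{local}
  Let $p$ be an odd prime. There are $p$-local finite H-spaces $X$ of rank $3p-1$, with torsion-free homology and of arbitrarily high connectivity, having the following property. Let $\F$ be $\Q$ or $\F_p$, and let $Z$ be a connected H-space such that $H^*(Z;\F)$ is generated by elements of odd degrees. If $X$ is a homotopy retract of $Z$, then $H_*(Z;\F)$ is not associative.
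\end{theorem}

For $\F=\Q$, the condition on the cohomology of $Z$ holds for every $p$-local finite H-space. Hence $X$ is not a retract of the localization of a compact Lie group, of a finite loop space, or of any homotopy associative finite H-space. By contrast, $S^7$ is a retract of $SO(8)$, and every odd sphere is a retract of a rotation group at odd primes.

The idea is to build an H-space $B$ of rank $p$ whose top class, multiplied by a certain element of the stable stems, becomes primitive after adding classes pulled back from a product of spheres. For this, the multiplication on the spheres has to be twisted by $B$ in a nonassociative way. The space $X$ is a sphere fibration that kills the resulting primitive class, and $K$-theory shows that no multiplication on $X$ can undo the twist. Constructing H-spaces by pullbacks and by mixing localizations is a classical method, developed by Zabrodsky \cite{Z1,Z2} and by Harrison and Stasheff \cite{HaS}. We apply it to Anick's fibration \cite{An}, with the H-structure of Gray and Theriault \cite{GT}, which imposes no restriction on the rank of the base.

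Section \ref{Stable} derives a relation among stable maps from the periodicity theorem of Hopkins and Smith \cite{HS}. Section \ref{Fibrations} gives a criterion for a sphere fibration over an H-space to be an H-space. Section \ref{Construction} combines the two to construct $X$, and contains the proofs of Theorems \ref{main} and \ref{local}.

%%%%% Section 2 %%%%%

\section{A relation among stable maps}\label{Stable}

In this section, we construct a spectrum with $p$ cells on which multiplication by one element of the stable stems can be expressed through other self-maps.

From now on, $p$ is an odd prime. Except in the proof of Theorem \ref{main}, spaces, spectra and cells are localized at $p$, and (co)homology has coefficients in $\Z_{(p)}$ unless others are indicated. We write $\{-,-\}$ for stable homotopy classes, and use the same letter for a stable map and its suspensions. Let $K_*$ denote reduced $\Z/2$-graded complex $K$-homology, and let
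\[
  \ch\colon K_*(-)\to\widetilde{H}_*(-;\Q)
\]
be the Chern character. It is natural, preserves cross products, and sends the Bott generator of a sphere to the fundamental class.

Let $M_r=S^0\cup_{p^r}e^1$ be the Moore spectrum, with inclusion $\iota_r\colon S^0\to M_r$ and pinch map $\delta_r\colon M_r\to S^1$. Then $K_0(M_r)=\Z/p^r$ and $K_1(M_r)=0$. The reduction $\rho\colon M_{r+1}\to M_r$ satisfies $\rho\iota_{r+1}=\iota_r$ and $\delta_r\rho=p\delta_{r+1}$, and there is a cofiber sequence
\begin{equation}
  \label{Moore}
  M_1\xrightarrow{\lambda}M_2\xrightarrow{\rho}M_1.
\end{equation}
As $p$ is odd, the identity map of $M_1$ has order $p$.

\begin{lemma}
  \label{self-map}
  There are an even integer $d>0$ and maps $v\colon\Sigma^dM_r\to M_r$ for $r=1,2,3$ such that
  \begin{enumerate}
    \item the maps $v$ commute with $\lambda$ and $\rho$;
    \item $v$ induces the identity of $K_0(M_r)$ under Bott periodicity;
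    \item $v\wedge 1=1\wedge v$ on $M_1\wedge M_1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use three facts from \cite[Theorem 9, Corollaries 3.7 and 3.8]{HS}. Every finite spectrum of type one has a $v_1$ self-map, any two $v_1$ self-maps of it have a common iterate, and every map between two such spectra commutes with suitable iterates of their $v_1$ self-maps.

  Choose $v_1$ self-maps $v$ of $M_1,M_2,M_3$ of a common even degree. Each induces an automorphism of the finite group $K_0(M_r)$, and both $v\wedge 1$ and $1\wedge v$ are $v_1$ self-maps of $M_1\wedge M_1$. Hence each of the finitely many required equalities holds after replacing the maps $v$ by their $k$-th iterates for some $k$. The equalities are preserved under further iteration, so they can be arranged simultaneously.
\end{proof}

We fix these maps. For $t\ge 1$, define elements of the stable stem $\pi_{td-1}^s$ by
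\[
  \alpha_t=\delta_2v^t\iota_2\quad\text{and}\quad\alpha_t'=\delta_3v^t\iota_3.
\]
Since $v$ commutes with $\rho$, we have
\begin{equation}
  \label{divisible}
  \alpha_t=p\alpha_t'\quad\text{and}\quad\delta_1v^t\iota_1=p\alpha_t.
\end{equation}
Let $P=S^0\vee S^d\vee\cdots\vee S^{(p-1)d}$, and let $g\colon P\to M_1$ be the map whose restriction to $S^{id}$ is $v^i\iota_1$. We define a spectrum $C$ by the cofiber sequence
\begin{equation}
  \label{C}
  C\xrightarrow{u}P\xrightarrow{g}M_1.
\end{equation}

\begin{lemma}
  \label{cells}
  The spectrum $C$ is obtained from $S^0$ by attaching cells $e^{id}$ along $p\alpha_i$ for $i=1,\ldots,p-1$. There are generators $a_i\in H_{id}(C)$ for $i=0,\ldots,p-1$ such that $\ch(K_0(C))$ contains
  \[
    a_1-\frac{a_0}{p},\qquad a_i-a_{i+1}\quad(1\le i\le p-2),\qquad pa_{p-1}.
  \]
\end{lemma}

\begin{proof}
  The restriction of $g$ to $S^0$ is $\iota_1$, so $C$ is also the fiber of the induced map $P/S^0\to S^1$. By \eqref{divisible}, the components of this map are $p\alpha_i$, which gives the first assertion.

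  Let $s_i$ be the fundamental class of $S^{id}\subset P$. The homology exact sequence of \eqref{C} gives generators with $u_*(a_0)=ps_0$ and $u_*(a_i)=s_i$ for $i\ge 1$. By Lemma \ref{self-map} (2), the map $g_*\colon K_0(P)\to\Z/p$ sends the Bott generator of each sphere to $1$. Hence $u_*\ch(K_0(C))$ consists of the elements $\sum c_is_i$ with $c_i\in\Z_{(p)}$ and $\sum c_i\equiv 0\bmod p$, and the second assertion follows.
\end{proof}

Put
\[
  I=\{1,2,\ldots,2p-1\}\setminus\{p\}.
\]
We call a spectrum $E$ \emph{admissible} if there are maps $\nu_t\colon\Sigma^{(p-t)d}E\to E$ for $t\in I$ such that
\begin{equation}
  \label{admissible}
  1_E\wedge p\alpha_p+\sum_{t\in I}\nu_t\wedge\alpha_t=0\quad\text{in }\{\Sigma^{pd-1}E,E\}.
\end{equation}
Finite wedges of admissible spectra are admissible, and so is the smash product of an admissible spectrum with any spectrum. Retracts of admissible spectra are admissible too, as one sees by composing each $\nu_t$ with the inclusion and the retraction. The next proposition is where we use that $C$ has exactly $p$ cells.

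\begin{proposition}
  \label{relation}
  The spectrum $C$ is admissible.
\end{proposition}

\begin{proof}
  The connecting map $\Sigma^{-1}M_1\to C$ of \eqref{C} is annihilated by $p$, so there is $w\colon P\to C$ with $wu=p\cdot 1_C$. Let $u_k\colon C\to S^{kd}$ and $w_i\colon S^{id}\to C$ be the components of $u$ and $w$, where $0\le i,k\le p-1$. For $1\le t\le 2p-1$, set
  \[
    \nu_t=\sum_{i-k=p-t}w_iu_k\colon\Sigma^{(p-t)d}C\to C.
  \]
  Then $\nu_p=wu=p\cdot 1_C$. Consider the maps
  \[
    U=\sum_{k=0}^{p-1}v^k\iota_2u_k\colon C\to M_2,\qquad
    \Phi_r=\sum_{i=0}^{p-1}w_i\wedge v^{p-i}\colon\Sigma^{pd}M_r\to C\wedge M_r
  \]
  for $r=1,2$. All suspensions involved are even, so no signs occur, and
  \[
    \Phi_2U=\sum_{i,k}w_iu_k\wedge v^{p-i+k}\iota_2=\sum_{t=1}^{2p-1}\nu_t\wedge v^t\iota_2.
  \]
  The composite of this map with $1\wedge\delta_2$ is the left hand side of \eqref{admissible}, so it is enough to prove $\Phi_2U=0$. Since $\rho U=gu=0$, the map $U$ factors through $\lambda$ by \eqref{Moore}. Since $\Phi_2\lambda=(1\wedge\lambda)\Phi_1$, we only need to prove $\Phi_1=0$.

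  Let $j_i\colon S^{id}\to P$ be the inclusion, and put
  \[
    V=\sum_{i=0}^{p-1}j_i\wedge v^{p-i}\colon\Sigma^{pd}M_1\to P\wedge M_1,
  \]
  so that $\Phi_1=(w\wedge 1)V$. By Lemma \ref{self-map} (3),
  \[
    (g\wedge 1)V=\sum_{i=0}^{p-1}(v^i\wedge v^{p-i})(\iota_1\wedge 1)=p\,(1\wedge v^p)(\iota_1\wedge 1)=0,
  \]
  because every map out of a suspension of $M_1$ is annihilated by $p$. Hence $V=(u\wedge 1)V'$ for some $V'\colon\Sigma^{pd}M_1\to C\wedge M_1$, and $\Phi_1=(wu\wedge 1)V'=pV'=0$.
\end{proof}

%%%%% Section 3 %%%%%

\section{Sphere fibrations over H-spaces}\label{Fibrations}

In this section, we give a condition for a pullback of Anick's fibration to be an H-space. We begin with the case of the theorem of Iriye and Kono \cite{IK} that we need, and include a short proof. Let $\tau$ denote the switching map.

\begin{lemma}
  \label{commutative}
  Every simply-connected $p$-local finite H-space $B$ has a homotopy commutative multiplication.
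\end{lemma}

\begin{proof}
  Fix a multiplication on $B$. Its squaring map induces multiplication by $2$ on homotopy groups, so it is a homotopy equivalence. Composing the multiplication with a homotopy inverse of the squaring map, we get $F\colon B\times B\to B$ which restricts to the identity on the diagonal and induces $(x,y)\mapsto(x+y)/2$ on homotopy groups. If $\mu$ is any multiplication on $B$, then so is $\mu'=F\circ(\mu,\mu\tau)$.

  Suppose that $\mu$ and $\mu\tau$ agree in the $(k-1)$-th Postnikov section of $B$. In the $k$-th section, $\mu\tau$ is then obtained from $\mu$ by the action of some $c\in H^k(B\times B;\pi_k(B))$. By naturality of this action, both $\mu'=F\circ(\mu,\mu\tau)$ and $\mu'\tau=F\circ(\mu\tau,\mu)$ are obtained from $F\circ(\mu,\mu)=\mu$ by the action of $c/2$. So they agree in the $k$-th section. As $B\times B$ is finite dimensional, finitely many such steps give a homotopy commutative multiplication.
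\end{proof}

Odd spheres are H-spaces at $p$ by \cite{Ad}, and we always equip them with homotopy commutative multiplications. For odd $m\ge 3$, put
\[
  L_m=\Omega S^{m+2}.
\]
The loop multiplication of $L_m$ is homotopy commutative, and we write it additively. If $Y$ has a multiplication $\mu$, the \emph{deviation} of a map $f\colon Y\to L_m$ is the unique element of $[Y\wedge Y,L_m]$ which pulls back to $f\mu-f\pr_1-f\pr_2$ on $Y\times Y$.

\begin{lemma}
  \label{range}
  Let $m,k\ge 3$ be odd.
  \begin{enumerate}
    \item If $Q$ is a complex with $\dim Q\le pm$, then the stabilization $[Q,S^m]\to\{Q,S^m\}$ is surjective and the stabilization $[Q,L_m]\to\{Q,S^{m+1}\}$ is an isomorphism of groups.
    \item Every map $S^k\to L_m$ is an H-map.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For odd $j$, the double suspension $E^2\colon S^j\to\Omega^2S^{j+2}$ is $(p(j+1)-3)$-connected by Serre's theorem \cite{S}, which gives (1). The deviation of a map $S^k\to L_m$ is an element of $\pi_{2k}(L_m)$, and it is invariant under $\tau$ because both multiplications are homotopy commutative. Since $\tau$ has degree $-1$ on $S^k\wedge S^k$ and $p$ is odd, the deviation is zero.
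\end{proof}

We recall Anick's fibration in the form given by Gray and Theriault \cite[Theorem 1.1 and Section 3]{GT}, which holds at every odd prime. Let $S^{m+2}\{p\}$ be the homotopy fiber of the degree $p$ map of $S^{m+2}$.

\begin{theorem}[Gray and Theriault]
  \label{Anick}
  For odd $m\ge 3$, there is a homotopy fibration sequence
  \[
    \Omega^2S^{m+2}\xrightarrow{\partial}S^m\to T\xrightarrow{q}L_m
  \]
  in which $T$ is an H-space, $q$ is an H-map, and $E^2\circ\partial$ is the $p$-th power map. The map $q$ is the composite $T\to\Omega S^{m+2}\{p\}\to L_m$, where the first map is the homotopy fiber of a map $\Omega S^{m+2}\{p\}\to BW_{(m+1)/2}$.
\end{theorem}

Here $BW_{(m+1)/2}$ is a classifying space for the homotopy fiber of $E^2\colon S^m\to\Omega^2S^{m+2}$, so it is $(p(m+1)-3)$-connected. For a map $f\colon Y\to L_m$, let
\[
  S^m\to T(f)\to Y
\]
denote the homotopy pullback of $q$ along $f$.

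\begin{proposition}
  \label{criterion}
  Let $Y$ be a connected H-space, and let $f\colon Y\to L_m$ be a map.
  \begin{enumerate}
    \item The pullback of $pf$ to $T(f)$ is null-homotopic.
    \item Suppose that the deviation of $f$ factors as $Y\wedge Y\to Q\xrightarrow{h}L_m$, where $\dim Q\le pm$ and $ph=0$. Then $T(f)$ is an H-space.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Since $S^{m+2}$ is an H-space, $\Omega S^{m+2}\{p\}$ is the homotopy fiber of the $p$-th power map of $L_m$. So $pq=0$, which gives (1).

  In (2), the map $h$ lifts to $\Omega S^{m+2}\{p\}$ because $ph=0$, and it lifts further to $T$ because $pm\le p(m+1)-3$. Thus the deviation of $f$ is $qD$ for some $D\colon Y\wedge Y\to T$. Give $Y\times T$ the multiplication
  \[
    \psi((y,t),(y',t'))=(yy',(tt')D(y,y')).
  \]
  As $q$ is an H-map, so is $f\pr_1-q\pr_2\colon Y\times T\to L_m$ with respect to $\psi$. Its homotopy fiber is the natural map $j\colon T(f)\to Y\times T$. Hence $\psi\circ(j\times j)$ lifts to a map $\mu\colon T(f)\times T(f)\to T(f)$.

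  The restriction of $\mu$ to the wedge and the folding map are lifts of the same map through the principal fibration $j$. So they differ by the action of an element of $[T(f)\vee T(f),\Omega L_m]$. This element extends over $T(f)\times T(f)$, since $\Omega L_m$ is an H-space. Altering $\mu$ by the extension, we obtain a multiplication on $T(f)$.
\end{proof}

%%%%% Section 4 %%%%%

\section{Nonassociative Pontryagin rings}\label{Construction}

In this section, we apply Proposition \ref{criterion} twice to construct the space $X$, and then prove the two theorems of Section \ref{Introduction}. Fix any odd integer $n>p^2d$, and put
\[
  n_i=n+id\quad(0\le i\le p-1),\qquad N=n_0+\cdots+n_{p-1},\qquad m=N-pd.
\]
These integers are odd, and
\begin{equation}
  \label{inequalities}
  n_{p-1}<2n,\qquad m\ge pn,\qquad m+2pd\le 2N\le pm.
\end{equation}
The last inequality holds because $pm-2N=(p-2)N-p^2d$.

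By Lemma \ref{range} (1), we may regard $\alpha_i$ as a map $S^{n_i}\to L_n$ for $1\le i\le p-1$. By Lemma \ref{range} (2),
\[
  f_0=\sum_{i=1}^{p-1}\alpha_i\pr_i\colon S^{n_1}\times\cdots\times S^{n_{p-1}}\to L_n
\]
is an H-map. So $B=T(f_0)$ is an H-space by Proposition \ref{criterion}. The Euler class of the fibration $S^n\to B\to S^{n_1}\times\cdots\times S^{n_{p-1}}$ lies in a zero group, and hence
\[
  H^*(B)=\Lambda(x_0,\ldots,x_{p-1}),\qquad|x_i|=n_i.
\]
A monomial of length $k$ in the $x_i$ has degree in the interval $[kn,(k+1)n)$. Using Lemma \ref{commutative}, we fix a homotopy commutative multiplication $\mu$ on $B$.

Let $\gamma_i\in\pi_{n_i-1}(S^n)$ be the image of the inclusion of $S^{n_i}$ under the connecting homomorphism of this fibration, and let $A$ be obtained from $S^n$ by attaching cells $e^{n_i}$ along $\gamma_i$ for $i=1,\ldots,p-1$. The fiber inclusion extends to a map
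\[
  \kappa\colon A\to B
\]
covering the inclusion of $A/S^n=S^{n_1}\vee\cdots\vee S^{n_{p-1}}$ into the base. It is an isomorphism in homology of degrees less than $2n$. By Theorem \ref{Anick}, $\gamma_i$ stabilizes to $\pm p\alpha_i$. So $A$ is stably equivalent to $\Sigma^nC$ by Lemma \ref{cells}. We fix such an equivalence, regard $a_i$ as an element of $H_{n_i}(A)$, and normalize $x_i$ by $\langle\kappa^*x_i,a_i\rangle=1$. For homology classes $b_1,\ldots,b_k$ of $A$, we write
\[
  \Alt(b_1,\ldots,b_k)=\sum_{\sigma\in\Sigma_k}\operatorname{sgn}(\sigma)\,b_{\sigma(1)}\times\cdots\times b_{\sigma(k)}.
\]

\begin{lemma}
  \label{determinant}
  If $\phi\colon A^k\to B$ is homotopic to $\kappa$ on each axis, then
  \[
    \langle\phi^*(x_{i_1}\cdots x_{i_k}),a_{j_1}\times\cdots\times a_{j_k}\rangle=\pm\det\bigl(\langle\kappa^*x_{i_r},a_{j_s}\rangle\bigr)_{r,s},
  \]
  where the sign depends only on $k$.
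\end{lemma}

\begin{proof}
  Since $n_i<2n$, we have $\phi^*x_i=\sum_{s=1}^k\pr_s^*\kappa^*x_i$. The formula follows by multiplying these classes, which have odd degrees.
\end{proof}

Let $e_p\colon B\to S^N=S^{m+pd}$ be the pinch map onto the top cell, normalized so that the fundamental class pulls back to $x_0\cdots x_{p-1}$.

\begin{lemma}
  \label{splitting}
  There is a stable equivalence $B\simeq B'\vee S^N$ with $B'$ admissible.
\end{lemma}

\begin{proof}
  For $0<k<p$, let $A_k$ be the stable retract of $A^{\wedge k}$ defined by the idempotent $\frac{1}{k!}\sum_{\sigma\in\Sigma_k}\sigma$. It is admissible by Proposition \ref{relation}, and its homology has the basis $\Alt(a_{j_1},\ldots,a_{j_k})$ for $j_1<\cdots<j_k$. Consider the stable map
  \[
    A_k\to A^{\wedge k}\to A^k\to B,
  \]
  where the second map comes from the stable splitting of a product and the third is an iterated product of $\kappa$. By Lemma \ref{determinant}, the image of the above basis pairs with the monomials of length $k$ by $\pm k!$ times the identity matrix. So this map is an isomorphism in homology of degrees in $[kn,(k+1)n)$. Thus $B'=A_1\vee\cdots\vee A_{p-1}$ is admissible, and $B'\to B$ is an isomorphism onto the reduced homology of degrees less than $N$.

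  It remains to show that a generator of $H_N(B)$ is stably spherical, for which we use the argument of Browder and Spanier \cite{BS}. Each $x_i$ is primitive since $n_i<2n$, so $e_p\mu\colon B_+\wedge B_+\to S^N$ induces a perfect pairing in homology. Hence $B_+$ is stably equivalent to the $N$-fold suspension of its Spanier--Whitehead dual. As $S^0$ is a stable summand of $B_+$, so is $S^N$.
\end{proof}

Let $\theta\in\{B\wedge B,S^N\}$ be the element which pulls back to $e_p\mu-e_p\pr_1-e_p\pr_2$ on $B\times B$.

\begin{lemma}
  \label{twist}
  There are maps of spaces $D_t\colon B\wedge B\to S^{m+td}$ for $t\in I$ such that
  \[
    p\alpha_p\theta+\sum_{t\in I}\alpha_tD_t=0\quad\text{in }\{B\wedge B,S^{m+1}\}.
  \]
\end{lemma}

\begin{proof}
  By Lemma \ref{splitting}, $B\wedge B$ is stably the wedge of $S^N\wedge S^N$ and the admissible spectrum $E=(B'\wedge B)\vee(S^N\wedge B')$. We have $\theta\tau=\theta$, since $\mu$ is homotopy commutative, while $\tau$ has degree $-1$ on $S^N\wedge S^N$. So $\theta$ vanishes on $S^N\wedge S^N$.

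  Take self-maps $\nu_t$ of $E$ as in \eqref{admissible}, and define a stable map $D_t$ to be $\theta\nu_t$ on $E$ and zero on $S^N\wedge S^N$. Its target is the sphere of dimension $N-(p-t)d=m+td$. Composing \eqref{admissible} with $\theta$ gives the required relation. By \eqref{inequalities} and Lemma \ref{range} (1), each $D_t$ is represented by a map of spaces.
\end{proof}

We give the space
\[
  Y=B\times\prod_{t\in I}S^{m+td}
\]
the twisted multiplication
\[
  (b,(s_t)_{t\in I})\cdot(b',(s_t')_{t\in I})=\bigl(\mu(b,b'),((s_ts_t')D_t(b,b'))_{t\in I}\bigr).
\]
For $t\in I$, let $e_t\colon Y\to S^{m+td}$ be the projection, and regard $e_p$ as a map on $Y$. By \eqref{inequalities} and Lemma \ref{range} (1), we may regard $\alpha_t'$ as a map $S^{m+td}\to L_m$ for $1\le t\le 2p-1$. We define
\[
  f=p\alpha_p'e_p+\sum_{t\in I}\alpha_t'e_t\colon Y\to L_m\qquad\text{and}\qquad X=T(f).
\]
We keep the notation $e_t$ for the composite of $e_t$ with the projection $X\to Y$.

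\begin{proposition}
  \label{X}
  The space $X$ is an $(n-1)$-connected H-space whose cohomology is an exterior algebra on $3p-1$ generators of distinct odd degrees. Moreover,
  \begin{equation}
    \label{null}
    p\alpha_pe_p+\sum_{t\in I}\alpha_te_t=0\quad\text{in }\{X,S^{m+1}\}.
  \end{equation}
\end{proposition}

\begin{proof}
  By Lemma \ref{range} (2), each $\alpha_t'$ is an H-map. So the deviation of $f$ factors through a map $h\colon B\wedge B\to L_m$ whose stabilization is
  \[
    p\alpha_p'\theta+\sum_{t\in I}\alpha_t'D_t.
  \]
  By \eqref{divisible} and Lemma \ref{twist}, $ph$ is stably trivial. Since $\dim(B\wedge B)=2N\le pm$, Lemma \ref{range} (1) gives $ph=0$. Thus $X$ is an H-space by Proposition \ref{criterion} (2), and \eqref{null} follows from Proposition \ref{criterion} (1) and \eqref{divisible}.

  Every nonzero class of even degree in $H^*(Y)$ has degree less than $pn$ or greater than $m+n$. So $H^{m+1}(Y)=0$, and the Euler class of $S^m\to X\to Y$ vanishes. Hence $H^*(X)$ is an exterior algebra on generators of degrees $n_0,\ldots,n_{p-1}$ and $m+td$ for $t\in I\cup\{0\}$.
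\end{proof}

Since $\dim A<m$, the composite $A\xrightarrow{\kappa}B\to Y$ lifts to $X$. We fix a lift $\tilde{\kappa}\colon A\to X$, and put
\[
  \omega=\Alt(a_1,\ldots,a_{p-1})\in H_{N-n}(A^{p-1}).
\]
The following proposition is the obstruction to associativity. It does not refer to any multiplication on $X$, and the class $a_1$ occurs twice in every term of $a_1\times\omega$.

\begin{proposition}
  \label{obstruction}
  If $\phi\colon A^p\to X$ is homotopic to $\tilde{\kappa}$ on each axis, then $\phi_*(a_1\times\omega)$ is nonzero both in $H_*(X;\Q)$ and in $H_*(X;\F_p)$.
\end{proposition}

\begin{proof}
  By \eqref{null}, the stable map
  \[
    pv^p\iota_2e_p+\sum_{t\in I}v^t\iota_2e_t\colon X\to\Sigma^mM_2
  \]
  is annihilated by $\delta_2$. So it equals $-\iota_2e_0$ for some stable map $e_0\colon X\to S^m$. For $0\le t\le 2p-1$, let $z_t\in H^{m+td}(X)$ be the pullback of the fundamental class by $e_t$. In particular, $z_p=x_0\cdots x_{p-1}$. Applying $K$-homology and Lemma \ref{self-map} (2), we get
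  \begin{equation}
    \label{congruence}
    p\langle z_p,\ch\xi\rangle+\sum_{t\in I\cup\{0\}}\langle z_t,\ch\xi\rangle\equiv 0\mod p^2
  \end{equation}
  for every $\xi\in K_1(X)$, where all the pairings lie in $\Z_{(p)}$.

  Since $\Alt$ is multilinear and alternating,
  \[
    p\omega=\Alt(a_1-a_2,\ldots,a_{p-2}-a_{p-1},pa_{p-1}).
  \]
  So by Lemma \ref{cells} and the multiplicativity of the Chern character, there is $\zeta\in K_1(A^p)$ with
  \[
    \ch\zeta=\Bigl(a_1-\frac{a_0}{p}\Bigr)\times p\omega=p\,a_1\times\omega-a_0\times\omega.
  \]
  The classes $a_0\times\omega$ and $a_1\times\omega$ have degrees $m+pd$ and $m+(p+1)d$. Thus only the terms with $t=p$ and $t=p+1$ contribute to \eqref{congruence} for $\xi=\phi_*\zeta$. Dividing by $p$, we obtain
  \[
    \langle z_{p+1},\phi_*(a_1\times\omega)\rangle\equiv\langle z_p,\phi_*(a_0\times\omega)\rangle\mod p.
  \]
  By Lemma \ref{determinant}, the right hand side is $\pm(p-1)!$. So the left hand side is a unit of $\Z_{(p)}$, and it is nonzero in both $\Q$ and $\F_p$.
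\end{proof}

We can now prove the local theorem.

\begin{proof}
  [Proof of Theorem \ref{local}]
  Take the space $X$ of Proposition \ref{X}, where $n$ may be arbitrarily large. Let $j\colon X\to Z$ and $r\colon Z\to X$ satisfy $rj\simeq 1_X$, and suppose that $H_*(Z;\F)$ is associative.

  The classes $a_i$ are primitive because $\dim A<2n$, and hence so are the classes $b_i=(j\tilde{\kappa})_*(a_i)\in H_*(Z;\F)$. Then $b_ib_k+b_kb_i$ is a primitive class of even degree. It annihilates all decomposable cohomology classes, and every cohomology class of positive even degree is decomposable by assumption. Thus $b_ib_k=-b_kb_i$ for all $i,k$, and in particular $b_1^2=0$.

  Let $\phi$ be the composite of $(j\tilde{\kappa})^p\colon A^p\to Z^p$, an iterated multiplication $Z^p\to Z$, and $r$. It is homotopic to $\tilde{\kappa}$ on each axis. By associativity,
  \[
    \phi_*(a_1\times\omega)=(p-1)!\,r_*(b_1^2b_2\cdots b_{p-1})=0
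  \]
  in $H_*(X;\F)$, contradicting Proposition \ref{obstruction}.
\end{proof}

To obtain an integral example, we use Zabrodsky's mixing of homotopy types \cite{Z1} (see also \cite{HMR}). The two localizations to be mixed must have the same rational multiplication, so we first deform the multiplication of $SU(l)$ away from $p$.

\begin{proof}
  [Proof of Theorem \ref{main}]
  Let $X$ be as in Proposition \ref{X}, and let $l$ be any integer such that the generators of $H^*(X;\Z_{(p)})$ have degrees at most $2l-1$. These degrees are distinct, so the product of $X$ with suitable $p$-local odd spheres is a $p$-local H-space $X'$ with
  \[
    H^*(X';\Z_{(p)})=\Lambda(y_2',\ldots,y_l'),\qquad|y_k'|=2k-1.
  \]
  Fix a multiplication $\mu'$ on $X'$, and write
  \begin{equation}
    \label{coproduct}
    \mu'^*(y_k')=y_k'\otimes 1+1\otimes y_k'+R_k(y'\otimes 1,1\otimes y').
  \end{equation}
  Here $R_k$ is a polynomial over $\Z_{(p)}$, each monomial of which involves both sets of variables.

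  Let $G=SU(l)$, and let $y_k\in H^{2k-1}(G;\Z)$ be primitive generators. The map
  \[
    [G\wedge G,G]\to\bigoplus_{k=2}^lH^{2k-1}(G\wedge G;\Z),\qquad h\mapsto(h^*y_k)_k,
  \]
  is a homomorphism of finitely generated nilpotent groups, and it is a rational isomorphism. So its cokernel is finite, say of order $p^rs$ with $s$ prime to $p$.

  If $c$ is an integer prime to $p$, then replacing every $y_k'$ by $y_k'/c$ multiplies the coefficient of a monomial of length $j\ge 2$ in $R_k$ by $c^{j-1}$. Hence we may assume that all coefficients of the $R_k$ lie in $s\Z$. Then there is a map $G\wedge G\to G$ pulling $y_k$ back to $p^rR_k(y\otimes 1,1\otimes y)$ for all $k$. Localize it away from $p$, and compose with a homotopy inverse of the $p^r$-th power map of $G[1/p]$. This gives
  \[
    h\colon G[1/p]\wedge G[1/p]\to G[1/p]\quad\text{with}\quad h^*y_k=R_k(y\otimes 1,1\otimes y).
  \]
  With respect to the multiplication $(a,b)\mapsto ab\,h(a,b)$ on $G[1/p]$, the coproduct of $y_k$ is given by the same formula as \eqref{coproduct}.

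  This formula also defines a multiplication on $\Pi=\prod_{k=2}^lK(\Q,2k-1)$, and the rationalizations
  \[
    X'\xrightarrow{(y_k')}\Pi\xleftarrow{(y_k)}G[1/p]
  \]
  are H-maps. Their homotopy pullback $W$ is a simply-connected H-space with $W_{(p)}\simeq X'$ and $W[1/p]\simeq G[1/p]$. Its total integral homology is the intersection of a $\Z_{(p)}$-lattice and a $\Z[1/p]$-lattice in a finite dimensional rational vector space, so it is finitely generated and free. Thus $W$ has the homotopy type of a finite complex.

  Every multiplication on $W$ localizes to a multiplication on $X'$ with the same Pontryagin rings over $\Q$ and $\F_p$. The cohomology of $X'$ over either field is generated by elements of odd degrees, and $X$ is a retract of $X'$. By Theorem \ref{local}, neither Pontryagin ring is associative.
\end{proof}

\end{document}
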